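\documentclass{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\newcommand{\cx}{{\mathbb C}}
\newcommand{\oR}{{\mathbb R}}
\newcommand{\oP}{{\mathbb P}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sR}{{\mathcal R}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\sU}{{\mathcal U}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
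\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Theta functions of adjoint orbits]{Theta functions and the hyperk\"ahler geometry of arbitrary adjoint orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C26; 53C28; 14H70; 17B08}

\begin{abstract} We parametrise the twistor lines of every Kronheimer--Biquard--Kovalev metric on a complex adjoint orbit, and we express the K\"ahler potentials of all its complex structures through one explicit determinant. The group, the orbit and the singularities of the spectral curve are arbitrary. \end{abstract}

\maketitle
\thispagestyle{empty}

Let $G$ be a compact connected Lie group. Kronheimer \cite{Kr1,Kr2}, Biquard \cite{Biq1} and Kovalev \cite{Kov} used Nahm's equations to put hyperk\"ahler metrics on all adjoint orbits of $G^\cx$. Their manifolds $\sM_{\tau,\sigma}$ depend on a commuting triple $\tau$ and on an $\mathfrak{su}(2)$-triple $\sigma$ in its centraliser. The structures are algebraic \cite{Biq2}, but formulae are scarce. They exist for Hermitian symmetric spaces \cite{BG} and for nilpotent orbits of small cohomogeneity \cite{KS1,Vil}. Classical nilpotent orbits are finite-dimensional hyperk\"ahler quotients \cite{KS2}, and regular orbits of $GL(k,\cx)$ arise from the generalised Legendre transform \cite{B3}; both descriptions leave nonlinear equations to be solved. Santa-Cruz \cite{SC} identified twistor lines with isospectral matricial polynomials, but these form several components, which can carry indefinite metrics \cite{BF}. The problem of constructing $\sM_{\tau,\sigma}$ algebraically, and of relating it to the K\"ahler geometry of the compact orbit, is raised in \cite[\S2.3]{B1}.
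\par
The work closest to ours is Bielawski's paper \cite{B2}, which develops ideas of Hitchin \cite{Hit1}. It shows that a K\"ahler potential is $\frac12\dot\vartheta/\vartheta$, where $\vartheta$ is the theta function of the spectral curve. There $G=SU(k)$, the orbit is regular semisimple, $\tau_1=0$, the curve has only nodes, and the formula is given on the dense subset corresponding to line bundles. The same nodal curves are used in \cite{BCQ} to solve Nahm's equations with a pole.
\par
We remove all of these restrictions. To any $G,\tau,\sigma$ we attach a real representation $\sS$ of the centraliser $C$ of $\tau$ and $\sigma$, and a determinant $\vartheta$, which is a polynomial on $\sS$. Theorem \ref{main1} states that the whole of $\sM_{\tau,\sigma}$ is $G\times_C\Omega$, where $\Omega$ is the component of $\{\vartheta\neq0\}$ containing the origin, and that the twistor lines are found by linear algebra. Theorem \ref{main2} gives a K\"ahler potential for each complex structure; it is $\frac12\dot\vartheta/\vartheta$ whenever the corresponding component of $\tau$ vanishes. For semisimple orbits and cotangent bundles of flag manifolds, $\Omega$ is a bounded domain in the tangent space of the compact orbit. Like the formula of \cite{B2}, ours is parametric. One might hope to eliminate the parameters, but Proposition \ref{radicals} shows that this cannot in general be done by radicals.
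\par
We construct solutions by the dressing method of Zakharov and Shabat \cite{ZS}. The determinant and its variation are modelled on the tau functions of \cite{JMU,SW}, and the use of the Liouville form in \S\ref{potentials} is in the spirit of \cite{Hit2}. The main points to be settled here are the choice of dressing data and the fact that they give every point of $\sM_{\tau,\sigma}$ exactly once.

\tableofcontents

\section{Modifications of solutions to Nahm's equations}

\subsection{Matricial polynomials and the real structure}

We take $G$ to be a closed connected subgroup of $U(k)$, with the form $\langle x,y\rangle=-\tr xy$, extended bilinearly to $\fg^\cx$. Up to scale this covers every invariant metric on a simple group, and the general case is a product. For a triple $T=(T_1,T_2,T_3)\in\fg^3$ put
$$T[\zeta]=T^{(0)}+T^{(1)}\zeta+T^{(2)}\zeta^2=(T_2+iT_3)+2iT_1\zeta+(T_2-iT_3)\zeta^2$$
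and $T_+=iT_1+T^{(2)}\zeta$. A dot denotes $\partial/\partial t$ and a prime denotes $\partial/\partial\zeta$. Nahm's equations
\begin{equation}\dot T_1+[T_2,T_3]=0,\quad \dot T_2+[T_3,T_1]=0,\quad \dot T_3+[T_1,T_2]=0\label{Nahm}\end{equation}
are equivalent to $\dot T[\zeta]=\bigl[T[\zeta],T_+\bigr]$. They imply
\begin{equation}\frac{d^2}{dt^2}|T_j|^2=2|\dot T|^2,\quad j=1,2,3,\label{convex}\end{equation}
so each $|T_j|$ is non-increasing along a bounded solution on $[0,\infty)$.

We write $a^\ast=-1/\bar a$ for the antipode of $a\in\oP^1$. For functions $y$ and $Q$ of $\zeta$, with values in $\fg^\cx$ and $G^\cx$ respectively, we set
$$y^\rho(\zeta)=-y(\zeta^\ast)^\ast,\qquad Q^\rho(\zeta)=\bigl(Q(\zeta^\ast)^\ast\bigr)^{-1}.$$
Then
\begin{equation}T[\zeta]^\rho=\zeta^{-2}T[\zeta],\qquad T_+^\rho=T_+-T[\zeta]/\zeta,\label{real}\end{equation}
and the first identity characterises the quadratic polynomials which come from $\fg^3$. A $G^\cx$-valued germ is called holomorphic if it is a holomorphic map into $G^\cx$.

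\subsection{The determinant}

Fix a solution $B(t)$, $t\geq0$, of \eqref{Nahm}, and define $\Psi(t,\zeta)$ by $\dot\Psi=-B_+\Psi$, $\Psi(0,\zeta)=1$. Then $\Psi$ is entire in $\zeta$, and
\begin{equation}B(t)[\zeta]=\Psi B(0)[\zeta]\Psi^{-1},\qquad \Psi^\rho=\Psi\exp\bigl(tB(0)[\zeta]/\zeta\bigr).\label{Psi}\end{equation}

\begin{definition} A {\em modification} of $B$ consists of a finite set $\Sigma=\Sigma^\ast\subset\cx\setminus\{0\}$ and of meromorphic germs $\gamma_a$ at the points $a\in\Sigma$, such that:
\begin{itemize}
\item[(1)] $\gamma_a$ is the exponential of a meromorphic section of $\sN_a$, where $\sN_a$ is a holomorphic bundle, defined near $a$ and normalised by $\Psi(t)$, of subalgebras of $\fg^\cx$ consisting of nilpotent matrices;
\item[(2)] $\gamma_a^{-1}B(0)[\zeta]\gamma_a$ is holomorphic at $a$;
\item[(3)] $\gamma_{a^\ast}=\gamma_a^\rho$.
\end{itemize}
We put $\gamma_a(t)=\Psi\gamma_a\Psi^{-1}$.\end{definition}

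Let $N$ bound the pole orders of the $\log\gamma_a$. Let $\sD_a$ be the smallest $\sO_a$-module of meromorphic germs which contains $\sO_a^k$ and is stable under sections of $\sN_a$ with poles of order at most $N$. By Engel's theorem, $\sD_a/\sO_a^k$ is finite-dimensional. The module $\sD_a$ is preserved by $\Psi(t)$ and by $\gamma_a(t)$.

Let $\sP\simeq\bigoplus_a\sD_a/\sO_a^k$ be the space of rational $\cx^k$-valued functions which vanish at $\infty$, have no poles outside $\Sigma$, and lie in $\sD_a$ at each $a$. For germs $v_a\in\sD_a$, let $\Pi(v)\in\sP$ be the sum of their principal parts. We define
\begin{equation}\Xi(t):\sP\to\sP,\quad \Xi(t)u=\Pi\bigl(\gamma_a(t)^{-1}u\bigr),\qquad \delta(t)=\det\Xi(t).\label{Xi}\end{equation}
The determinant does not depend on $N$, because $\gamma_a(t)$ acts unipotently on the quotient of two modules $\sD_a$. For the same reason, it does not change if $\gamma_a(t)$ is multiplied on the right by a holomorphic section of $\exp\sN_a$.

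\begin{lemma} We have $\delta(t)\neq0$ if and only if there is a rational map $Q$ to $G^\cx$, holomorphic on $\oP^1\setminus\Sigma$, with $Q(\infty)=1$ and with each $\gamma_a(t)^{-1}Q$ holomorphic at $a$. This map is unique, and it is given column by column by
\begin{equation}Q=1-\Xi(t)^{-1}\Pi\bigl(\gamma_a(t)^{-1}\bigr).\label{Q}\end{equation}
The matrix $h=Q(0)$ is hermitian and $Q^\rho=Qh^{-1}$.\label{RH}\end{lemma}
\begin{proof} If $Q$ exists and $\Xi u=0$, then $Q^{-1}u$ is holomorphic on $\oP^1$ and vanishes at $\infty$, so $u=0$. Conversely, define $Q$ by \eqref{Q}. Then $\gamma_a(t)^{-1}Q$ has no pole at $a$. Since $\det\gamma_a=1$, we get $\det Q=1$. The map $\zeta\mapsto G^\cx Q(\zeta)$ is holomorphic from $\oP^1$ to the affine variety $G^\cx\backslash GL(k,\cx)$. It is therefore constant, and $Q$ takes values in $G^\cx$. By Liouville's theorem, two maps with the stated holomorphy properties differ by a constant right factor.

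Conditions (2), (3) and \eqref{Psi} show, for any meromorphic $R$, that
\begin{equation}\text{$R\Psi\gamma_a$ is holomorphic at $a$}\iff\text{$R^\rho\Psi\gamma_{a^\ast}$ is holomorphic at $a^\ast$}.\label{antipode}\end{equation}
Taking $R=Q^{-1}$, we see that $Q^{-1}Q^\rho$ is constant. Its values at $0$ and $\infty$ are $h^{-1}$ and $(h^\ast)^{-1}$.\end{proof}

\subsection{Hitchin's theorem for modifications}

The second formula below is the counterpart of Hitchin's formula \cite{Hit1} for smooth spectral curves and of its nodal version in \cite[\S6.2]{B2}.

\begin{theorem} Suppose that $\delta\neq0$ and $h>0$ on an interval, and put $q=h^{1/2}Q^{-1}$. Then $q^\rho=q$, and $qB(t)[\zeta]q^{-1}=T(t)[\zeta]$ for a triple $T(t)\in\fg^3$. Let $T_0$ be the skew-hermitian part of $h^{-1/2}\bigl(iB_1h^{1/2}+\frac{d}{dt}h^{1/2}\bigr)$, and let $g(t)\in G$ satisfy $\dot g=gT_0$. Then $gTg^{-1}$ solves \eqref{Nahm}, and $gq\Psi$ solves the associated linear equation. Moreover,
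\begin{equation}\frac{d}{dt}\log\delta=\lim_{\zeta\to\infty}\bigl\langle B(t)[\zeta],q^{-1}q'\bigr\rangle,\qquad \frac12\frac{d^2}{dt^2}\log\delta=|B_j|^2-|T_j|^2\label{Hitchin}\end{equation}
for $j=1,2,3$.\label{dress}\end{theorem}
\begin{proof} Lemma \ref{RH} gives $q^\rho=q$. Put $\Phi=q\Psi$ and
$$M=-\dot\Phi\Phi^{-1}=qB_+q^{-1}-\dot qq^{-1}.$$
The germ $\Phi\gamma_a$ is holomorphic and $\gamma_a$ does not depend on $t$. Hence neither $M$ nor $\Phi B(0)[\zeta]\Phi^{-1}=qB(t)[\zeta]q^{-1}$ has a pole on $\Sigma$. The latter is thus a quadratic polynomial, and by \eqref{real} it comes from a triple $T\in\fg^3$. The behaviour at $\infty$ shows that $M-T_+$ is independent of $\zeta$, and \eqref{real} shows that it lies in $\fg$. Evaluating at $\zeta=0$, we find $M=T_++T_0$. This proves the assertions about $gTg^{-1}$ and $gq\Psi$.

To differentiate $\delta$, consider the automorphism $Uu=\Pi(\Psi u)$ of $\sP$. For fixed $u$, write $w=Uu=w_1/\zeta+O(\zeta^{-2})$ near $\infty$. Then
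$$U^{-1}\Xi Uu=\Pi(\gamma_a^{-1}\Psi^{-1}w),\qquad \dot w=-\Pi(B_+w)=-B_+w+B^{(2)}w_1.$$
Thus $\frac{d}{dt}(\Psi^{-1}w)=\Psi^{-1}B^{(2)}w_1$, and \eqref{Q} gives
$$U\frac{d}{dt}\bigl(U^{-1}\Xi U\bigr)U^{-1}w=\Pi\bigl(\gamma_a(t)^{-1}B^{(2)}w_1\bigr)=-\Xi\bigl((Q-1)B^{(2)}w_1\bigr).$$
So $\frac{d}{dt}\log\delta$ is the trace of $w\mapsto-(Q-1)B^{(2)}w_1$. If $Q=1+Q_1/\zeta+\dots$, this trace is $\langle B^{(2)},Q_1\rangle$. Since $q^{-1}q'=Q_1\zeta^{-2}+\dots$, the first formula follows.

Next, $\langle B(t)[\zeta],q^{-1}q'\rangle=\langle B(0)[\zeta],\Phi^{-1}\Phi'-\Psi^{-1}\Psi'\rangle$. Its $t$-derivative is
$$\langle B[\zeta],B_+'\rangle-\langle T[\zeta],M'\rangle=\langle B[\zeta],B^{(2)}\rangle-\langle T[\zeta],T^{(2)}\rangle.$$
Because $\tr T[\zeta]^2=\tr B[\zeta]^2$, the terms in $\zeta$ and $\zeta^2$ cancel, and $|B_j|^2-|T_j|^2$ is independent of $j$. What remains is $|B_2|^2+|B_3|^2-|T_2|^2-|T_3|^2$.\end{proof}

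\section{The theta function of an adjoint orbit}

\subsection{Orbits and Nahm's equations}

Let $\tau\in\fg^3$ be a commuting triple, $L\subset G$ its centraliser and $\fm=\fl^\perp$. Let $\sigma\in\fl^3$ satisfy $[\sigma_2,\sigma_3]=\sigma_1$ and the cyclic permutations of this relation. Let $C\subset L$ be the centraliser of $\sigma$. The model solution of \eqref{Nahm} is
\begin{equation}B(t)=\tau+\frac{\sigma}{1+t},\qquad \Psi=\exp(-t\tau_+)(1+t)^{-\sigma_+}.\label{model}\end{equation}
Let $\sM=\sM_{\tau,\sigma}\subset\fg^3$ be the set of initial values of those solutions on $[0,\infty)$ which, after conjugation by an element of $G$, have the form $B(t)+O(t^{-1-\epsilon})$ with $\epsilon>0$ and with exponentially decaying $\fm$-components. This is the usual moduli space, written in the gauge $T_0=0$. For its $L^2$-metric and its K\"ahler structures $(I_j,\omega_j)$ we use the conventions of \cite[\S5.1]{B2}.

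For $\zeta\in\oP^1$, consider the unit vector $v=(1-|\zeta|^2,2\im\zeta,-2\re\zeta)/(1+|\zeta|^2)$. We put $I_\zeta=\sum v_jI_j$, $\omega_\zeta=\sum v_j\omega_j$ and $T^\zeta=\sum v_jT_j$, so that $\zeta=0$ gives $I_1,\omega_1,T_1$. Then
\begin{equation}2iT^\zeta=T[\zeta]'-\frac{2\bar\zeta}{1+|\zeta|^2}T[\zeta].\label{nabla}\end{equation}
The only gauge-theoretic input we need is the following.

\begin{theorem}[\cite{Kr1,Kr2,Biq1,Kov}] $\sM$ is a hyperk\"ahler manifold, and $G$ acts on it with the moment map $\sM\hookrightarrow\fg^3$; that is, $\iota_{\hat\xi}\omega_j=d\langle T_j,\xi\rangle$, where $\hat\xi$ is the vector field of $\xi\in\fg$. If the centraliser of $\tau[\zeta]$ is $L^\cx$, then $T\mapsto T[\zeta]$ is a biholomorphism from $(\sM,I_\zeta)$ onto the adjoint orbit of $\tau[\zeta]+\sigma[\zeta]$.\label{KBK}\end{theorem}

Every adjoint orbit arises in this way. A rotation of $\oR^3$ only permutes the complex structures, so we may and do assume that the centraliser of $\tau[0]$ is $L^\cx$. Observe that the topology of $\sM$ is the one induced from $\fg^3$.

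The elements $E=\sigma_2+i\sigma_3$, $H=2i\sigma_1$ and $F=E^\ast$ form a standard $\mathfrak{sl}_2$-triple (or are all zero), and
$$\sigma[\zeta]=\Ad(e^{-\zeta F})E,\qquad \sigma_+=\tfrac12\Ad(e^{-\zeta F})H.$$

\subsection{Crossings}

Decompose $\fm^\cx=\bigoplus\fg_\alpha$, where $\alpha\in\oR^3\setminus\{0\}$ and $\ad(i\tau_j)=\alpha_j$ on $\fg_\alpha$. Put $z=\alpha_3-i\alpha_2$, which is non-zero by our assumption. On $\fg_\alpha$ we have
$$\ad\tau[\zeta]=\alpha[\zeta]:=z+2\alpha_1\zeta-\bar z\zeta^2,\qquad \ad\tau_+=\alpha_1-\bar z\zeta.$$
The polynomial $\alpha[\zeta]$ has simple zeros at $a_\alpha=(\alpha_1-|\alpha|)/\bar z$ and at $a_{-\alpha}=a_\alpha^\ast$. At $a_\alpha$, the eigenvalue of $\ad\tau_+$ on $\fg_\alpha$ is $|\alpha|>0$. We call the points $a_\alpha$ {\em crossings}.

Two weights give the same crossing precisely when they lie on the same ray. Hence $\fn_a=\bigoplus_{a_\alpha=a}\fg_\alpha$ is a subalgebra of nilpotent matrices, normalised by $L^\cx$. Let $N_a=\exp\fn_a$. We choose a set $\Sigma_+$ containing one crossing from each antipodal pair, and we let $\fn$ be the vector space $\bigoplus_{a\in\Sigma_+}\fn_a$. The map $\Lambda\mapsto\Lambda-\Lambda^\ast$ identifies $\fn$ with $\fm$.

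\begin{lemma} Let $a$ be a crossing, and let $Y=\tau[\zeta]+S(\zeta)$, where $S$ is a holomorphic germ at $a$ whose values are nilpotent matrices in $\fl^\cx$.
\begin{itemize}
\item[(i)] For each $\Lambda\in\fn_a$ there is a unique meromorphic germ $n=n(S,\Lambda)$ in $N_a$ with $n^{-1}Yn=Y+(1+\bar a\zeta)^2\Lambda$. It is a polynomial in $S(\zeta)$, $\Lambda$, $\zeta$ and the $1/\alpha[\zeta]$.
\item[(ii)] Let $S=E$, and let $m$ be a meromorphic germ in $N_a$ with $m^{-1}Ym$ holomorphic. Then $n(E,\Lambda)^{-1}m$ is holomorphic for exactly one $\Lambda\in\fn_a$.
\end{itemize}\label{local}\end{lemma}
\begin{proof} Order the weights of $\fn_a$ by length. Conjugating an element of $Y+\fn_a$ by $\exp x$, $x\in\fg_\alpha$, leaves the shorter components alone and adds $(\alpha[\zeta]+\ad S)x$ to the $\fg_\alpha$-component. This operator is invertible on meromorphic germs, by a finite geometric series. Induction on $|\alpha|$ proves (i).

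For (ii), use $\alpha[\zeta]$ as a coordinate at $a$ and divide by $\alpha[\zeta]+\ad E$. Since $1+\bar a\zeta$ is a unit at $a$, each holomorphic germ in $\fg_\alpha$ is uniquely of the form
$$(\alpha[\zeta]+\ad E)x+(1+\bar a\zeta)^2\Lambda_\alpha$$
with $x$ holomorphic and $\Lambda_\alpha$ constant. By the same induction, $m^{-1}Ym$ is conjugate under holomorphic germs in $N_a$ to exactly one $Y+(1+\bar a\zeta)^2\Lambda$. Now apply the uniqueness in (i).\end{proof}

\subsection{The nilpotent part}

For $m\geq1$, let $\fu_m=\{x\in\fl^\cx;\ [E,x]=0,\ [H,x]=mx\}$ and $d_m=\dim\fu_m$. The spaces $\Ad(e^{-\zeta F})\fu_m$ form a bundle $\sU_m\simeq\sO(-m)^{d_m}$ on $\oP^1$. Its fibre is the kernel of $\ad\sigma[\zeta]$ in the isotypic component of highest weight $m$, so $\sU_m$ is preserved by $\rho$. The sum $\sU=\bigoplus\sU_m$ is a graded bundle of nilpotent Lie algebras, and the centraliser of $\sigma[\zeta]$ in $L^\cx$ is $C^\cx\ltimes\exp\sU_\zeta$. Conjugation by $\Psi$ acts on $\sU_m$ as the scalar $(1+t)^{-m/2}$.

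Fix $b\in\cx\setminus\{0\}$ which is not a crossing, and consider the polar parts
\begin{equation}\beta_m=\sum_{1\leq j\leq m/2}(\zeta-b)^{-j}\Ad(e^{-\zeta F})x_j,\qquad x_j\in\fu_m.\label{beta}\end{equation}
Let $\sR_m$ be the space of $\rho$-invariant rational sections of $\sU_m$ whose only poles are at $b,b^\ast$ and have order at most $m/2$. Its real dimension is $d_m$ for even $m$, and $0$ for odd $m$. Since $\sU_m$ has no holomorphic sections, taking the polar part at $b$ embeds $\sR_m$ in the space \eqref{beta}. Let $\sB_m$ be a $C$-invariant real complement of the image. Then $\dim_\oR\sB_m=(m-1)d_m$. We put $\sB=\bigoplus\sB_m$.

\subsection{The theta function}

Let $\sS=\fn\oplus\sB$. We have
\begin{equation}\dim G/C+\dim\sS=2\Bigl(\dim\fm+\sum md_m\Bigr)=\dim\sM.\label{dim}\end{equation}
An element $s=(\Lambda,\beta)\in\sS$ defines a modification of the model solution \eqref{model}:
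\begin{equation}\gamma_a=e^{-\zeta F}n(E,\Lambda_a)e^{\zeta F}\quad(a\in\Sigma_+),\qquad \gamma_b=\exp\sum\beta_m,\label{data}\end{equation}
together with the images of these germs under $\rho$. Here $\sN_a=\fn_a$ at a crossing, and $\sN_b=\sN_{b^\ast}=\sU$. One space $\sP$ serves for all $s$. We write $\delta(s,t)$, $Q(s,t)$, $h(s,t)$, $T(s,t)$ for the resulting objects. They are $C$-equivariant.

\begin{definition} The {\em theta function} of $\sM_{\tau,\sigma}$ is
$$\vartheta(s,t)=(1+t)^\nu\det\Xi(s,t),\qquad \nu=2|\sigma_1|^2,$$
where $\Xi$ is given by \eqref{Xi} and \eqref{data}.\end{definition}

The determinant is a polynomial in the real coordinates of $s$, in $t$, in $(1+t)^{\pm1/2}$ and in the $e^{-|\alpha|t}$. It equals $1$ at $s=0$.

\begin{lemma} The function $\vartheta$ is real, and $\delta(s,t)\to1$ as $t\to\infty$, locally uniformly in $s$. Suppose that $\delta(s,t)\neq0$ for all $t\geq t_0$. Then, for $t\geq t_0$, we have $h(s,t)>0$, $T(s,t)\in\sM$, and
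\begin{equation}\frac12\frac{d^2}{dt^2}\log\vartheta=|\tau_j|^2-|T_j(s,t)|^2\leq0,\qquad \lim_{t\to\infty}\frac{d}{dt}\log\vartheta=0.\label{d2}\end{equation}\label{asymp}\end{lemma}
\begin{proof} We have $\gamma_b(t)=\exp\sum(1+t)^{-m/2}\beta_m$ with $\beta_1=0$, and similarly at $b^\ast$. At a crossing $a$, the matrix $\gamma_a-1$ is a sum of terms whose weights lie on the ray of $a$. On a small circle around $a$, the corresponding eigenvalues of $\ad\tau_+$ have positive real part. So $\gamma_a(t)-1$ and its $t$-derivative decay exponentially there.

It follows that $\Xi$, $\delta$, $Q$ and $h$ are $1+O(t^{-1})$, with $t$-derivatives $O(t^{-2})$. Replacing $\Lambda$ by $0$ changes all of these by exponentially small terms. For $\Lambda=0$, the map $Q$ takes values in $L^\cx$, by Lemma \ref{RH} applied to $L$.

For large $t$, Theorem \ref{dress} now gives $T=B+O(t^{-2})$ and $T_0=O(t^{-2})$, both with exponentially small $\fm$-components. The solution of $\dot g=gT_0$ with $g(\infty)=1$ is $1+O(t^{-1})$ and is exponentially close to $L$. Hence $gTg^{-1}$ has the asymptotics required in the definition of $\sM$. The matrix $h$ is hermitian and invertible wherever $\delta\neq 0$, so it stays positive on $[t_0,\infty)$.

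The equality in \eqref{d2} follows from \eqref{Hitchin}, since $|B_j|^2=|\tau_j|^2+\frac12\nu(1+t)^{-2}$, and the inequality follows from \eqref{convex}. Integrating \eqref{Hitchin} twice from infinity shows that $\delta$ is real for large $t$. By analyticity it is real for all $t$.\end{proof}

\section{Twistor lines}

\subsection{The parametrisation}

Let
$$\Omega=\{s\in\sS;\ \vartheta(s,t)\neq0\text{ for all }t\geq0\}.$$
For $(g,s)\in G\times\Omega$ put $q=g\,h(s,0)^{1/2}Q(s,0)^{-1}$. This is a rational function of $\zeta$, computed by \eqref{Q}.

\begin{theorem} For all $G$, $\tau$ and $\sigma$, the set $\Omega$ is the connected component of $0$ in $\{s\in\sS;\ \vartheta(s,0)\neq0\}$. The formula
\begin{equation}T[\zeta]=q\bigl(\tau[\zeta]+\sigma[\zeta]\bigr)q^{-1}\label{lines}\end{equation}
defines a $G$-equivariant diffeomorphism $G\times_C\Omega\to\sM_{\tau,\sigma}$.\label{main1}\end{theorem}

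\begin{proof} By Lemma \ref{asymp}, $\Omega$ is open and \eqref{lines} defines a smooth map into $\sM$. For $s\in\Omega$, \eqref{d2} gives $\vartheta(s,t)\geq\vartheta(s,0)>0$. Hence $\Omega$ is also closed in $\{\vartheta(s,0)\neq0\}$.

{\em Step 1: the map is an injective immersion.} Suppose that $(g,s)$ and $(\tilde g,\tilde s)$ have the same image. The rational map $R=\tilde q^{-1}q$ satisfies $R^\rho=R$ and commutes with $\tau[\zeta]+\sigma[\zeta]$. It therefore takes values in $C^\cx\ltimes\exp\sU\subset L^\cx$. It is holomorphic outside $\Sigma$, and $\tilde\gamma_a^{-1}R\gamma_a$ is holomorphic at each $a\in\Sigma$.

At a crossing, $R$ is the $L^\cx$-component of $\tilde\gamma_a^{-1}R\gamma_a\in L^\cx N_a$, so $R$ is holomorphic there. At $b$ and $b^\ast$, the germs $R$ and $\tilde\gamma_a^{-1}R\gamma_a$ have the same $C^\cx$-component. This component is thus holomorphic on $\oP^1$, hence constant, and it lies in $C$ because $R^\rho=R$. After acting by $C$ on $(\tilde g,\tilde s)$, we may assume that $R=\exp\sum r_m$, where $r_m$ is a $\rho$-invariant section of $\sU_m$ with poles only at $b,b^\ast$.

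Suppose that $r_j=0$ and $\beta_j=\tilde\beta_j$ for $j<m$. The $\sU_m$-component of $\log(\tilde\gamma_b^{-1}R\gamma_b)$ is then $r_m+\beta_m-\tilde\beta_m$, and it is holomorphic at $b$. So $r_m\in\sR_m$ has its polar part in $\sB_m$, which forces $r_m=0$ and $\beta_m=\tilde\beta_m$. By induction $R=1$ and $\beta=\tilde\beta$. Lemma \ref{local}(ii) now gives $\Lambda=\tilde\Lambda$, and finally $g=\tilde g$.

The same argument works over the dual numbers, with $R=1+\epsilon q^{-1}\partial_vq$ for a tangent vector $v$ in the kernel of the differential. It shows that $v$ is tangent to the $C$-orbit. By \eqref{dim}, the map is a diffeomorphism onto an open subset of $\sM$.

{\em Step 2: continuation.} Let $T(t)$ be the solution starting at $T\in\sM$. Suppose that
\begin{equation}\text{$T(t_0)$ is conjugate to $T(s,t_0)$, and $\delta(s,t)\neq0$ for $t\geq t_0$,}\label{late}\end{equation}
for some $s$ and $t_0$. We claim that $T$ is in the image. On the largest interval containing $[t_0,\infty)$ on which $\delta(s,\cdot)\neq0$, the triples $T(t)$ and $T(s,t)$ are conjugate, by Theorem \ref{dress} and uniqueness for \eqref{Nahm}. By \eqref{d2}, $\frac{d^2}{dt^2}\log\vartheta$ is bounded there. So the interval cannot end at a zero $t_1\geq0$ of $\vartheta$, and the claim follows.

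{\em Step 3: surjectivity for $\tau=0$.} Here $\sS=\sB$. With $\beta(t)=\sum(1+t)^{-m/2}\beta_m$, we have
\begin{equation}\delta(\beta,t)=\delta(\beta(t),0),\qquad T(\beta,t)=(1+t)^{-1}T(\beta(t),0).\label{scale}\end{equation}
The set $\sM_{0,\sigma}$ is invariant under the flow \eqref{Nahm} and under positive scalars. Let $T\in\sM_{0,\sigma}$, conjugated so that $(1+t)T(t)\to\sigma$. The image is a neighbourhood of $\sigma$, by Step 1, so it contains $(1+t_0)T(t_0)$ for large $t_0$. Since $\beta\mapsto\beta(t_0)$ is bijective, \eqref{scale} yields \eqref{late}. Hence the map is onto.

We record a consequence of this and of \eqref{scale}. For any $t_0\geq0$, every point of $\sM_{0,\sigma}$ is conjugate to some $T(\beta,t_0)$ with $\delta(\beta,t)\neq0$ for $t\geq t_0$.

{\em Step 4: modifications of $\fl$-valued solutions.} Let $\sM^L$ be the space $\sM_{0,\sigma}$ for the group $L$. Given $S\in\sM^L$ and $\Lambda\in\fn$, we modify the solution $\tau+S(t)$ by the germs $n(S[\zeta],\Lambda_a)$, $a\in\Sigma_+$, and their images under $\rho$. By \eqref{convex}, $|S(t)|\leq|S|$. Hence, for $S$ and $\Lambda$ small, the germs at time $t$ are $1+O(|\Lambda|e^{-ct})$ on fixed circles around the crossings, with uniform constants and $c>0$. For such $S$ and $\Lambda$, Theorem \ref{dress} applies on all of $[0,\infty)$. Denote the matrix $h$ and the triple $T$ at $t=0$ by $h_{S,\Lambda}$ and $T_{S,\Lambda}$. Then
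\begin{equation}T_{S,\Lambda}[0]=\Ad\bigl(h_{S,\Lambda}^{-1/2}\bigr)\bigl(\tau[0]+S[0]\bigr).\label{at0}\end{equation}

We claim that, for any $t_0\geq0$, the triple $T_{S,\Lambda}$ is conjugate to some $T(s,t_0)$ with $\delta(s,t)\neq0$ for $t\geq t_0$. In particular, $T_{S,\Lambda}\in\sM$.

For the data $(0,\beta)$, the map $Q$ is $L^\cx$-valued and is the same as for $\tau=0$. So Step 3 and Theorem \ref{dress} provide a $\beta$ and an $L^\cx$-valued $q_1=l(t)h^{1/2}Q^{-1}$, with $l(t)\in L$ and $t\geq t_0$, such that $\Phi=q_1\Psi$ conjugates $\tau[\zeta]+\sigma[\zeta]$ to $\tau[\zeta]+S(t-t_0)[\zeta]$ and solves the linear equation of that solution. The germ
$$\Phi(t_0)^{-1}\,n(S[\zeta],\Lambda_a)\,\Phi(t_0)$$
lies in $N_a$ and conjugates $\tau[\zeta]+\sigma[\zeta]$ to a holomorphic germ. By Lemma \ref{local}(ii), it agrees up to a holomorphic right factor with the germ $\gamma_a$ of \eqref{data} for some $\tilde\Lambda_a$. Put $s=(\tilde\Lambda,\beta)$, and let $q_2$ be the map $q$ of the modification of $\tau+S$ at time $t-t_0$. Then $q_2q_1\Psi\gamma_a$ is holomorphic at each $a\in\Sigma_+\cup\{b\}$. By \eqref{antipode}, the same holds at the antipodes. Lemma \ref{RH} shows that $\delta(s,t)\neq0$, and that $q_2q_1$ differs from $h(s,t)^{1/2}Q(s,t)^{-1}$ by a constant left factor. This factor is $\rho$-invariant, so it lies in $G$. The claim is proved.

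{\em Step 5: surjectivity in general.} By Lemma \ref{local}(i), $h_{S,\Lambda}$ and its $\Lambda$-derivative are continuous in $(S,\Lambda)$, up to and including $S=0$. Also $h_{S,0}=1$. For $S=0$ we have
$$n=1+(1+\bar a\zeta)^2\sum_{a_\alpha=a}\frac{\Lambda_\alpha}{\alpha[\zeta]}+O(|\Lambda|^2),\qquad Q=1+\Pi(\gamma_a-1)+O(|\Lambda|^2).$$
So the derivative of $h_{0,\Lambda}$ at $\Lambda=0$ takes values in $i\fm$, and its $\fg_\alpha$-component is a non-zero multiple of $\Lambda_\alpha$ for $a_\alpha\in\Sigma_+$. It is therefore an isomorphism $\fn\to i\fm$. By the inverse function theorem with a parameter, for small $S$ every $\kappa\in G^\cx$ near $1$ can be written as
\begin{equation}\kappa=e^\xi h_{S,\Lambda}^{-1/2}l,\qquad (\xi,\Lambda,l)\in\fm\times\fn\times L^\cx.\label{kappa}\end{equation}
Here $(\xi,\Lambda,l)$ is continuous in $(S,\kappa)$ and tends to $(0,0,1)$ as $\kappa\to1$, uniformly in $S$.

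Now let $T\in\sM$, conjugated so that $T(t)\to\tau$. The semisimple part of $T(t)[0]$ is a fixed polynomial in $T(t)[0]$, and it lies in the orbit of $\tau[0]$. Hence
$$T(t_0)[0]=\Ad(\kappa)(\tau[0]+Y),\qquad Y\in\Ad(L^\cx)E,$$
where $\kappa\to1$ and $Y\to0$ as $t_0\to\infty$. Fix a closed ball $D$ around $1$ in $L^\cx$. For $l\in D$, Theorem \ref{KBK} gives a unique $S=S(l)\in\sM^L$ with $S[0]=\Ad(l)Y$, and it depends continuously on $l$. Since $\tr S[\zeta]^2=0$, we have $|S|^2=\frac32|S[0]|^2$, so $S(l)$ is uniformly small for large $t_0$.

Send $l$ to the $L^\cx$-factor of $\kappa$ in \eqref{kappa}, taken with $S=S(l)$. For large $t_0$ this is a continuous map $D\to D$, and Brouwer's theorem gives a fixed point. At the fixed point, \eqref{at0} shows that $T(t_0)$ and $\Ad(e^\xi)T_{S,\Lambda}$ have the same value at $\zeta=0$. Both lie in $\sM$, so they are equal, by Theorem \ref{KBK}. Step 4 now gives \eqref{late}, and $T$ is in the image.

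Finally, $G\times_C\Omega\simeq\sM$ is connected, so $C$ permutes the components of $\Omega$ transitively. As $C$ fixes $0$, the set $\Omega$ is connected.\end{proof}

\subsection{Semisimple orbits}

For $\sigma=0$ we have $\sS=\fn\simeq\fm$ and $C=L$. Put $\Lambda_t=\sum e^{-|\alpha|t}\Lambda_\alpha$.

\begin{corollary} If $\sigma=0$, then $\vartheta(\Lambda,t)=\vartheta(\Lambda_t,0)$, $T(\Lambda,t)=T(\Lambda_t,0)$, and $\Omega$ is bounded. Thus $\sM$ is a relatively compact neighbourhood of the zero section in the tangent bundle of the compact orbit $G/L$.\label{ss}\end{corollary}
\begin{proof} If $a_\alpha=a$, then $\alpha_1-\bar z\zeta=|\alpha|+c\,\alpha[\zeta]$ with $c=(\zeta-a^\ast)^{-1}$. So, with $n=n(0,(\Lambda_t)_a)$,
$$\gamma_a(t)=e^{-tc\tau[\zeta]}ne^{tc\tau[\zeta]}=n\cdot\bigl(e^{-tc\,n^{-1}\tau[\zeta]n}e^{tc\tau[\zeta]}\bigr).$$
The last factor is a holomorphic germ in $N_a$. By \eqref{Psi}, $\gamma_{a^\ast}(t)$ and $\gamma_a(t)^\rho$ also differ by a holomorphic right factor in $N_{a^\ast}$. Such factors change neither $\delta$ nor $Q$, which proves the two identities.

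By \eqref{convex} and the Cauchy--Schwarz inequality, $1/|T|$ is a concave function of $t$. For $\Lambda$ on a small sphere around $0$, the solution is not constant, so the derivative of $1/|T|$ at $t=0$ is positive. By compactness, none of these solutions extends backwards beyond a fixed time. Every point of $\Omega$ outside the sphere flows to it, so $\Omega$ is bounded.\end{proof}

\begin{remark} Let $G=U(k)$ and let the spectral curve be nodal, as in \cite{B2}. Each $\fn_a$ is then spanned by one matrix unit $e_{ij}$. The equation $\Xi u=0$ says that $u_i$ has at most a simple pole at $a$, with residue a prescribed multiple of $u_j(a)$. After clearing denominators, these are the matching conditions of \cite[\S3.3]{B2}. The gluing parameters are non-zero constant multiples of the entries of $\Lambda$ and of their conjugates. So line bundles correspond to those $\Lambda$ with no vanishing entry, and removing the other $\Lambda$ does not disconnect $\Omega$. Hence the line bundles occurring in $\sM$ form one connected component of the complement of the theta divisor in the real Jacobian. This was expected in \cite[\S5.2]{B2}, and it is stated without proof in \cite[\S2.3]{B1}.\end{remark}

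\section{K\"ahler potentials\label{potentials}}

\subsection{A formula for every complex structure}

Define a $G$-invariant function on $\sM=G\times_C\Omega$ by
\begin{equation}K=\frac12\,\frac{\dot\vartheta(s,0)}{\vartheta(s,0)}.\label{K}\end{equation}
By \eqref{d2}, $K=\int_0^\infty(|T_j(t)|^2-|\tau_j|^2)\,dt$ for each $j$.

The form $\omega_\zeta$ need not be exact, so a correction term is required in general. For $\zeta\in\oP^1$, put $P_\zeta=L^\cx N_\zeta$ if $\zeta$ is a crossing, and $P_\zeta=L^\cx$ otherwise. Let $q_\zeta\in G^\cx$ be the value at $\zeta$ of $q\gamma_\zeta$, where $\gamma_\zeta=1$ for $\zeta\notin\Sigma$. We obtain a map
$$\pi_\zeta:\sM\to G^\cx/P_\zeta,\qquad [g,s]\mapsto q_\zeta P_\zeta.$$
Since $\tau^\zeta$ is central in $\fl$, there is a homomorphism $\chi_\zeta:P_\zeta\to\oR$ with derivative $y\mapsto-\re\langle i\tau^\zeta,y\rangle$. It is pluriharmonic, and it vanishes on $L$ and on unipotent elements. Our convention is $d^cf=-df\circ I_\zeta$.

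\begin{theorem} Let $G$, $\tau$, $\sigma$ and $\zeta\in\oP^1$ be arbitrary. The map $\pi_\zeta$ is $I_\zeta$-holomorphic, and for any local holomorphic lift $\varsigma$ of $\pi_\zeta$ to $G^\cx$ we have
\begin{equation}\omega_\zeta=dd^c\bigl(K+\chi_\zeta(q_\zeta^{-1}\varsigma)\bigr).\label{omega}\end{equation}
In particular, if $\tau^\zeta=0$, then $\frac12\dot\vartheta/\vartheta$ is a K\"ahler potential of $(\sM_{\tau,\sigma},I_\zeta,\omega_\zeta)$ on the whole manifold.\label{main2}\end{theorem}

\begin{proof} Write $A=\tau[\zeta]+\sigma[\zeta]$. On $G\times\Omega$ consider the function and the $1$-form
$$\psi=\langle A,q^{-1}q'\rangle,\qquad \Theta=\langle A,q^{-1}dq\rangle.$$
Both are rational in $\zeta$, and we claim that they have no poles on $\Sigma$. Since $q\gamma_a$ and $\gamma_a^{-1}A\gamma_a$ are holomorphic, it is enough to see that $A$ is orthogonal to $\gamma_a'\gamma_a^{-1}$ and to $d\gamma_a\,\gamma_a^{-1}$. At a crossing these lie in $\fn_a$, which is orthogonal to $\fl^\cx$. At $b$ and $b^\ast$, the second lies in $\sU$, and the first is $\Ad(\gamma_a)F-F$ plus a section of $\sU$. Now $\sU\perp A$, by comparing $H$-weights, and $\gamma_a$ commutes with $A$. This proves the claim.

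Hence $\psi$ does not depend on $\zeta$, and \eqref{Hitchin} gives $\psi=2K-\nu$. The form $\Theta$ is quadratic in $\zeta$. Since $q^\rho=q$, it equals $\theta[\zeta]$ for a triple $\theta$ of real $1$-forms. We have $\Theta=\langle T[\zeta],dq\,q^{-1}\rangle$ and $(dq\,q^{-1})'=\Ad(q)\,d(q^{-1}q')$, so that
$$\Theta'=\langle T[\zeta]',dq\,q^{-1}\rangle+d\psi.$$
By \eqref{nabla}, this becomes $2i\theta^\zeta=\langle2iT^\zeta,dq\,q^{-1}\rangle+2\,dK$. Taking real parts, we obtain
\begin{equation}dK=-\re\langle iT^\zeta,dq\,q^{-1}\rangle,\qquad \zeta\in\cx\setminus\Sigma.\label{dK}\end{equation}

Fix such a $\zeta$, and let $Z\subset L^\cx$ be the centraliser of $A$. By Theorem \ref{KBK}, the condition $T[\zeta]=\Ad(x)A$ defines a holomorphic submersion $p:G^\cx\to(\sM,I_\zeta)$, $x\mapsto T$. In particular $\pi_\zeta$ is holomorphic. By Theorem \ref{main1}, each $x$ can be written as $q_\zeta z$ with $z\in Z$, uniquely up to $C$. Put $\hat K(x)=K+\chi_\zeta(z)$. This is a left $G$-invariant function on $G^\cx$.

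Differentiating \eqref{lines} and using \eqref{nabla}, we find
$$2i\Ad(q^{-1})T^\zeta=2i\tau^\zeta+2i\sigma^\zeta+[q^{-1}q',A].$$
The term $\sigma^\zeta$ lies in the image of $\ad A$, because $\sigma[\zeta]'=[A,F]$ and $\sigma[\zeta]=[\sigma_+,A]$. Therefore $\langle T^\zeta,\Ad(q)y\rangle=\langle\tau^\zeta,y\rangle$ for $y\in\operatorname{Lie}Z$. Together with \eqref{dK}, this gives
\begin{equation}d\hat K=-\re\langle iT^\zeta,dx\,x^{-1}\rangle.\label{dhatK}\end{equation}
For $\xi\in\fg$, let $\hat\xi$ also denote the right-invariant vector field on $G^\cx$. Then $d\hat K(I\hat\xi)=\langle T^\zeta,\xi\rangle$, and the invariance of $\hat K$ yields
$$\iota_{\hat\xi}\,dd^c\hat K=d\langle T^\zeta,\xi\rangle=\iota_{\hat\xi}\,p^\ast\omega_\zeta.$$
Both $2$-forms have type $(1,1)$, and the vectors $\hat\xi$, $I\hat\xi$ span the tangent spaces. Hence $dd^c\hat K=p^\ast\omega_\zeta$. This is \eqref{omega} when $\varsigma$ is a local holomorphic section of $p$. Any other lift differs from such a section by a holomorphic $P_\zeta$-valued factor, which only adds a pluriharmonic term.

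It remains to treat $a\in\Sigma\cup\{\infty\}$. For $\zeta\neq a$ near $a$, the germ $\gamma_a$ takes unipotent values in $P_a$. The map $(q\gamma_a)(\zeta)P_a=q_\zeta P_a$ is thus $I_\zeta$-holomorphic. Compose it with a fixed local holomorphic section of $G^\cx\to G^\cx/P_a$, and call the result $\varsigma_\zeta$. Extend $\chi_\zeta$ to $P_a$ by the same formula. The previous paragraph then gives
$$\omega_\zeta=dd^c\Bigl(K+\chi_\zeta\bigl((q\gamma_a)(\zeta)^{-1}\varsigma_\zeta\bigr)\Bigr).$$
Since $q\gamma_a$ is smooth in $(\zeta,g,s)$, also at $\zeta=a$, we may let $\zeta\to a$. This proves both the holomorphicity of $\pi_a$ and \eqref{omega} at $a$.\end{proof}

The formula of \cite[\S6.3]{B2} is the case of Theorem \ref{main2} in which $G=SU(k)$, $\zeta=0$, $\tau_1=0$ and the spectral curve is nodal.

\subsection{Cotangent bundles of flag manifolds}

Let $\sigma=0$, $\tau_1=\tau_2=0$ and $R=i\tau_3$. This is the opposite extreme to the nodal case: the only crossings are $\pm1$. We take $\Sigma_+=\{-1\}$, so that $I_{-1}=I_3$ and $P_{-1}$ is the parabolic subgroup defined by $R$. Write $q_{-1}=g_0p_0$ with $g_0\in G$ and $p_0\in P_{-1}$. Then \eqref{omega} reads
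$$\omega_3=\pi_{-1}^\ast\omega_{G/L}+dd^c\bigl(K-\chi_{-1}(p_0)\bigr),$$
where $\omega_{G/L}$ is the K\"ahler form of the compact orbit $\{\Lambda=0\}$. For Hermitian symmetric spaces, a formula of this kind is due to Biquard and Gauduchon \cite{BG}.

The theta function has a simple expansion here. In the coordinate $w=(1+\zeta)/(1-\zeta)$, the germ $n=\gamma_{-1}$ is defined by $n^{-1}Rn=R+\Lambda/w$. Let $[\,\cdot\,]_-$ and $[\,\cdot\,]_+$ denote the parts of a Laurent polynomial of negative and of non-negative degree. Division by $1+w$ turns $\Xi$ into the map $v\mapsto[n^{-1}v]_-+[(n^\rho)^{-1}v]_+$, whose diagonal blocks are unipotent. Define the finite-rank map
$$M:\cx^k[w]\to w^{-1}\cx^k[w^{-1}],\qquad Mv=-n[n^{-1}v]_-.$$
Its graph is $n\,\cx^k[w]$. Let $J$ be the substitution $w\mapsto-w$. Then $n^\rho w^{-1}\cx^k[w^{-1}]$ is the orthogonal complement of $Jn\,\cx^k[w]$ on the unit circle, so it is the graph of $-JM^\ast J$. Dividing out the diagonal blocks and expanding, we obtain
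\begin{equation}\vartheta(\Lambda,0)=\det(1+MJM^\ast J)=\sum_\mu(-1)^{e(\mu)}|\mu|^2.\label{minors}\end{equation}
The sum is over all minors $\mu$ of $M$, including the empty one, and $e(\mu)$ is the sum of the powers of $w$ labelling the rows and the columns of $\mu$.

\begin{example} For a Grassmannian, $R$ has two eigenvalues, at a distance $r$. With $X=\Lambda/r$, we get $\vartheta=\det(1-XX^\ast)$ and $K=r\tr XX^\ast(1-XX^\ast)^{-1}$. Thus $\Omega$ is the bounded symmetric domain dual to the Grassmannian.\end{example}

\begin{example} Consider the full flag manifold of $\cx^3$. Let $r_1,r_2$ be the gaps between the eigenvalues of $R$, put $c=r_2/(r_1+r_2)$, and write
$$\Lambda=r_1x\,e_{12}+r_2y\,e_{23}+(r_1+r_2)z\,e_{13}.$$
Then $n=1+(xe_{12}+ye_{23}+ze_{13})/w+cxy\,e_{13}/w^2$. The non-zero part of $M$ is
$$\begin{pmatrix}x&z&(c-1)xy\\0&y&0\\0&cxy&0\end{pmatrix},$$
with columns labelled by $e_2,e_3,we_3$ and rows by $e_1/w,e_2/w,e_1/w^2$. Formula \eqref{minors} gives
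$$\vartheta=\bigl(1-|x|^2+(1-c)^2|xy|^2\bigr)\bigl(1-|y|^2+c^2|xy|^2\bigr)-|z|^2.$$
The flow multiplies $x,y,z$ by $e^{-r_1t},e^{-r_2t},e^{-(r_1+r_2)t}$. This determines $K$ for the whole two-parameter family of metrics on the cotangent bundle.\end{example}

\subsection{The parameters cannot be eliminated by radicals}

Let $G=G_2$, $\tau=0$, and let $\sigma$ be principal, so that $\sM$ is the regular nilpotent orbit. Let $E_1,E_2$ be root vectors for the short and the long simple root, normalised so that $E_j$, $H_j=[E_j,E_j^\ast]$, $E_j^\ast$ are standard triples.

\begin{proposition} The value of $K$ at $X=\sqrt{x_1}E_1+\sqrt{x_2}E_2$, $x_j>0$, is a function of $x_1,x_2$ which lies in no solvable extension of $\cx(x_1,x_2)$.\label{radicals}\end{proposition}
\begin{proof} For $T[\zeta]=X+\zeta(u_1H_1+u_2H_2)-\zeta^2X^\ast$, Nahm's equations reduce to the Toda lattice (cf.\ \cite{Kos}):
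$$\dot u_j=-x_j,\qquad \dot x_1=-x_1(2u_1-u_2),\qquad \dot x_2=-x_2(2u_2-3u_1).$$
The polynomials $p_1=t^6-yt$ and $p_2=6t^{10}+18yt^5+y^2$ satisfy
$$\dot p_1^2-p_1\ddot p_1=p_2,\qquad \dot p_2^2-p_2\ddot p_2=360p_1^3.$$
Hence $u_j=\dot p_j/p_j$, $x_1=p_2/p_1^2$, $x_2=360p_1^3/p_2^2$ is a solution. For $t>0$ and small real $w=y/t^5$, it lies in $\sM$, and
$$\frac{x_1}{x_2}=\frac{(6+18w+w^2)^3}{360(1-w)^5},\qquad \frac{u_1^2}{x_1}=\frac{(6-w)^2}{6+18w+w^2}.$$
These points fill an open set of values of $(x_1,x_2)$.

Apply \eqref{dhatK} at $\zeta=0$ in the directions $H_1,H_2$. It shows that $u_1$ is a constant linear combination of the $x_j\,\partial K/\partial x_j$. Algebraic extensions of $\cx(x_1,x_2)$ are closed under differentiation. So if $K$ lay in a solvable extension, then so would $u_1$, and by the second formula so would $w$.

However, the first formula is a rational map of degree $6$ with a pole of order $5$. Its monodromy group is transitive and contains a $5$-cycle, so it is primitive. It is not solvable, because the degree of a solvable primitive group is a prime power. This group is also the Galois group of $w$ over $\cx(x_1/x_2)(x_2)$, which is a contradiction.\end{proof}

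\end{document}
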